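\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}

\def\trans{^{\scriptscriptstyle \sf T}}
\def\btheta{\boldsymbol{\theta}}
\def\bvt{\boldsymbol{\vartheta}}
\def\bbeta{\boldsymbol{\beta}}
\def\balpha{\boldsymbol{\alpha}}
\def\bsigma{\boldsymbol{\sigma}}
\def\bomega{\boldsymbol{\omega}}
\def\bpsi{\boldsymbol{\psi}}
\def\bxi{\boldsymbol{\xi}}
\def\by{\mathbf{y}}
\def\bx{\mathbf{x}}
\def\bw{\mathbf{w}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bs{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\be{\mathbf{e}}
\def\bone{\mathbf{1}}
\def\E{{\rm E}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{cond}{Condition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Learning an Ising Model from Arbitrary Surrogates\\ without Labels, at a Nearly Optimal Rate}
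\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Disease networks are often estimated from a few gold-standard labels and many error-prone surrogates in electronic health records (EHR). Existing semi-supervised estimators of the Ising model converge at the rate of the labeled sample, and existing guarantees without labels assume independent measurement errors. We show that both restrictions can be removed when disease risks vary with observed covariates. The surrogates may depend on all the diseases in an unknown way, and their errors may be arbitrarily dependent. For a fixed number of diseases and almost all covariate effects, we give a necessary and sufficient condition for the regression of the surrogates on the covariates to identify the network. For a connected network, one continuous covariate and one informative binary surrogate suffice. The resulting estimator is asymptotically normal at the rate of the unlabeled sample, and it uses labels only to name the diseases. We then consider $q$ diseases on a graph of bounded degree, each with its own independent risk score that acts on the $p$ surrogates only through the diseases. Suppose that each disease shifts the mean of some surrogate by at least $\kappa$. For Gaussian scores and at any temperature, a polynomial-time method estimates every parameter within $\varepsilon$ from $(\kappa\varepsilon)^{-2-o(1)}\log(pq)$ unlabeled subjects. Order $(\kappa\varepsilon)^{-2}\log q$ subjects are necessary even when the errors are independent and their law is known.
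\end{abstract}

\section{Introduction}

\subsection{Background}

The Ising model describes which diseases remain associated after adjustment for other diseases and for baseline risk factors. Fitting it to electronic health records (EHR) is difficult because true disease status is rarely recorded. Diagnostic codes and note mentions are available for every patient, but reliable labels require chart review and are available for few.

\citet{wu2023} introduced a semi-supervised estimator for this problem, called SCISS. It uses the surrogates to build a control variate for the supervised estimator. With $n$ labeled and $N\gg n$ unlabeled subjects, it lowers the variance by a constant factor, and the error remains of order $n^{-1/2}$. It also sums over all $2^q$ disease profiles, and the authors leave the high-dimensional case open.

It would be much more useful for the precision to be governed by $N$. The usual way to seek this is to assume that each surrogate measures one disease, with errors independent across surrogates. That is hard to defend in EHR data. One code can be triggered by several diseases, and one physician's habits affect many codes. Such errors create associations among surrogates that resemble associations among diseases. We ask whether the unlabeled data can still determine the network, and whether they can do so efficiently when there are many diseases.

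\subsection{Problem Setup}

Let $\by\in\{0,1\}^q$ be the phenotypes and $\bw$ a vector of covariates. We use the model of \citet{wu2023}, with the intercepts written separately:
\begin{equation}\label{equ:ising}
P(\by\mid\bw;\btheta)\propto\exp\Big\{\sum_{j}(a_j+\bbeta_j\trans\bw)y_j+\sum_{j<k}\theta_{jk}y_jy_k\Big\}.
\end{equation}
Here $\btheta$ collects all the parameters and $\theta_{kj}=\theta_{jk}$. The network has an edge between $j$ and $k$ when $\theta_{jk}\ne0$. Let $\bx\in\R^p$ be the surrogates, or any fixed transformation of them, and write
\[
\phi_l(\by,\bw)=\E[x_l\mid\by,\bw],\qquad f_l(\bw)=\E[x_l\mid\bw].
\]
We do not model how $\phi_l$ depends on $\by$, or how the surrogates depend on one another. We do not assume a known pairing of surrogates with phenotypes. Our restriction is on how $\phi_l$ depends on $\bw$.

The data are independent draws from one population, divided into a labeled set $\mathscr{L}=\{\by^i,\bx^i,\bw^i\}_{i=1}^n$ and an unlabeled set $\mathscr{U}=\{\bx^i,\bw^i\}_{i=n+1}^{n+N}$. A \emph{relabeling} permutes the phenotypes and replaces some of the $y_j$ by $1-y_j$. It maps (\ref{equ:ising}) to a model of the same form and leaves the law of $\mathscr{U}$ unchanged.

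\subsection{Related literature}

Semi-supervised methods based on imputation, such as those of \citet{chakrabortty2018} and \citet{wu2023}, are valid whatever the law of the surrogates, and they converge at the labeled rate. For a single phenotype, covariates are known to give more. Logistic regression can be fitted with unknown misclassification rates \citep{magder1997,hausman1998}, and \citet{duan2021} characterize its global identifiability. \citet{hong2019} and \citet{liu2024} use related models for EHR surrogates that are independent of the risk factors given the phenotype. These works on $q=1$ are the closest to ours.

For general $q$, the surrogates follow a mixture with $2^q$ components. When covariates shift the mixture weights in an unrestricted way, the mixture is in general only partially identified \citep{henry2014}; \citet{compiani2016} give conditions for point identification. Results on latent class and latent graph models rely on several conditionally independent measurements \citep{allman2009,kivva2021,ouyang2022,lee2025,egami2026}. Representation learning with auxiliary variables instead relies on an injective mixing map \citep{khemakhem2020}. Neither assumption is made here.

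With clean data, Ising models of bounded degree can be learned from $O(\log q)$ samples at any temperature, that is, for any fixed bound on the interactions \citep{bresler2013,bresler2015,klivans2017}. This order is necessary \citep{santhanam2012}. \citet{goel2019} allow independent flips with known rates. \citet{katiyar2020} allow independent flips with unknown rates on a tree, which is then identified only up to an equivalence class. These papers use no covariates, so their assumptions and ours are not nested.

\subsection{Our contribution}

First, we characterize when the functions $f_l$ identify model (\ref{equ:ising}) up to relabeling (Theorem \ref{thm:id}). The zeros of the partition function appear as poles of the $f_l$, and the unknown surrogate law cannot move them. This yields an asymptotically normal estimator with error of order $N^{-1/2}$, however slowly $n$ grows (Theorem \ref{thm:sr}).

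Our main result concerns high dimensions (Theorem \ref{thm:ep}). When each phenotype has its own risk score, a network of bounded degree can be learned without labels, in polynomial time and at any temperature, from a sample that is logarithmic in $p$ and $q$. For scores with wide enough support, the rate is optimal up to an arbitrarily small loss in the exponent (Theorem \ref{thm:lower}). This holds although each surrogate carries at least $2^q$ nuisance parameters. We know of no earlier guarantee of this kind for an unknown measurement process with unrestricted dependence.

We borrow several classical ideas. They are the zeros of the partition function \citep{lee1952}, factorization of exponential sums \citep{ritt1927}, identification at infinity \citep{chamberlain1986}, Richardson extrapolation \citep{richardson1927}, the neighborhood search of \citet{bresler2013}, and selection by pairwise tests \citep{devroye2001}.

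\section{Method}\label{sec:method}

\subsection{Preliminary: regression of surrogates on covariates}

In this section $q$, $p$ and the dimension of $\bw$ are fixed. Put $t_j=\exp(\bbeta_j\trans\bw)$, $\bt^{\by}=\prod_jt_j^{y_j}$ and $z_{\by}=\exp(\sum_ja_jy_j+\sum_{j<k}\theta_{jk}y_jy_k)$. Then
\begin{equation}\label{equ:ratio}
f_l(\bw)=\frac{F_l}{Z},\qquad F_l=\sum_{\by}\phi_l(\by,\bw)z_{\by}\bt^{\by},\qquad Z=\sum_{\by}z_{\by}\bt^{\by}.
\end{equation}
The surrogate law enters only the numerator, while the denominator contains all of $\btheta$. The question is therefore whether the fraction can cancel, and whether the unknown exponents $\bbeta_j$ can be recovered from it.

\subsection{Identification}

\begin{cond}\label{cond:id}
{\rm(A)} The support of $\bw$ has nonempty interior.
{\rm(B)} The vectors $\bbeta_1,\ldots,\bbeta_q$ are linearly independent over the rationals.
{\rm(C)} Each $\phi_l(\by,\cdot)$ is a polynomial in $\bw$.
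\end{cond}

Part (B) holds for almost all coefficients, even when $\bw$ is a scalar. Part (C) holds with degree zero under the common assumption $\bx\perp\bw\mid\by$. It holds with degree one in the Gaussian surrogate model of \citet{wu2023}.

Call a connected component $I$ of the network \emph{detectable} if $\phi_l(\by,\cdot)\neq\phi_l(\by',\cdot)$ for some $l$ and some $\by,\by'$ that agree outside $I$. The next theorem is proved in Appendix \ref{app:id}.

\begin{theorem}\label{thm:id}
Assume Condition \ref{cond:id}.

{\rm(i)} Suppose that every component is detectable. Consider another model of the form (\ref{equ:ising}), with $q'\le q$ phenotypes, arbitrary parameters $\btheta'$ and polynomial means $\phi'_l$. If it gives the same $\E[\bx\mid\bw]$, then $q'=q$ and $(\btheta',\phi')$ is a relabeling of $(\btheta,\phi)$.

{\rm(ii)} If a component is not detectable, its parameters can be changed arbitrarily without changing $\E[\bx\mid\bw]$.
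\end{theorem}

Suppose for instance that the network is connected and $\bx\perp\bw\mid\by$. Then any one binary surrogate that is not independent of $\by$ identifies all of $\btheta$. This includes edges between phenotypes on which the surrogate does not depend.

\subsection{Surrogate regression estimator}

Let the polynomials in Condition \ref{cond:id} (C) have a known degree bound. Let $\bvt$ consist of $\btheta$ and their coefficients, and write $\mathbf f(\bw;\bvt)$ for the vector of functions (\ref{equ:ratio}). We first compute a minimizer $\widetilde\bvt$ of
\[
\sum_{i=n+1}^{n+N}\|\bx^i-\mathbf f(\bw^i;\bvt)\|_2^2
\]
over a parameter set $\Theta$. The surrogate regression (SR) estimator $\widehat\bvt_{\rm SR}$ is the relabeling of $\widetilde\bvt$ with the largest labeled log-likelihood $\sum_{i\le n}\log P(\by^i\mid\bw^i;\btheta)$.

\begin{cond}\label{cond:reg}
The covariates are bounded and $\E\|\bx\|_2^2<\infty$. The set $\Theta$ is compact, is invariant under relabelings, and contains the true value $\overline\bvt$ in its interior.
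\end{cond}

\begin{theorem}\label{thm:sr}
Assume Conditions \ref{cond:id} and \ref{cond:reg}, and let every component be detectable. Let $\mathbf J(\bw)$ be the Jacobian of $\mathbf f(\bw;\cdot)$ at $\overline\bvt$. Then $\Sigma=\E[\mathbf J\trans\mathbf J]$ is positive definite. As $n,N\to\infty$ at any relative rate,
\[
N^{1/2}(\widehat\bvt_{\rm SR}-\overline\bvt)\ \xrightarrow{d}\ \mathcal N\Big(\mathbf 0,\ \Sigma^{-1}\E\big[\mathbf J\trans{\rm Var}(\bx\mid\bw)\mathbf J\big]\Sigma^{-1}\Big).
\]
The labeled step fails to select the relabeling closest to $\overline\bvt$ with probability at most $Ce^{-cn}+o(1)$. Here $c,C>0$ depend on the model, and the last term tends to zero with $N$ uniformly in $n$.
\end{theorem}

The proof is in Appendix \ref{app:sr}. Whenever the limiting variance of SCISS is positive, its asymptotic variance exceeds that of SR by a factor of order at least $N/n$. The price is Condition \ref{cond:id}, which SCISS does not need.

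\section{Overcome high dimensionality}\label{sec:hd}

The SR estimator fits at least $2^qp$ nuisance parameters and evaluates the partition function. Its variance may also grow quickly with $q$. We now give a method that avoids these three problems when the covariates are richer.

\subsection{Risk scores}

Let the covariates consist of adjustment features $\bv\in[-1,1]^d$, with first entry $1$, and risk scores $\bu=(u_1,\ldots,u_q)\trans$. One may think of $\bv$ as age and sex, and of the $u_j$ as genetic scores built from separate regions of the genome. Model (\ref{equ:ising}) becomes
\begin{equation}\label{equ:hd}
P(\by\mid\bv,\bu)\propto\exp\Big\{\sum_j(\balpha_j\trans\bv+b_ju_j)y_j+\sum_{j<k}\theta_{jk}y_jy_k\Big\},
\end{equation}
and $\btheta$ now collects the $\balpha_j$, $b_j$ and $\theta_{jk}$. Fix an integer $\Delta\ge1$ and constants $\lambda,L\ge1$ and $\mu>0$. The margin $\kappa\in(0,1]$ below may depend on $q$.

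\begin{cond}\label{cond:hd}
{\rm(A)} Every phenotype has at most $\Delta$ neighbors, $\|\balpha_j\|_1+\sum_{k\ne j}|\theta_{jk}|\le\lambda$, and $b_j\in[1/\lambda,\lambda]$.

{\rm(B)} The variables $\bv,u_1,\ldots,u_q$ are independent, the eigenvalues of $\E[\bv\bv\trans]$ are at least $1/\lambda$, and each $u_j$ has a density of at least $\mu$ on $[-L,L]$.

{\rm(C)} We have $\bx\in[0,1]^p$ and $\E[x_l\mid\by,\bv,\bu]=\phi_l(\by,\bv)$.

{\rm(D)} For each $j$ there is an $l$ such that changing $y_j$ from $0$ to $1$ either always raises $\phi_l(\by,\bv)$ by at least $\kappa$, or always lowers it by at least $\kappa$.
\end{cond}

The estimator uses the constants in Condition \ref{cond:hd}. It does not know the covariate law, the functions $\phi_l$, or which surrogate satisfies (D) for a given phenotype. One surrogate may serve many phenotypes. The dependence of $\phi_l$ on $\bv$ need not be smooth. Since $\lambda$ is arbitrary, no decay of correlations is assumed. Each phenotype is named by its score, so no labels are needed.

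\subsection{Extrapolated pinning}\label{sec:ep}

Write $\sigma(a)=e^a/(1+e^a)$. Fix a phenotype $j$ and a set $S\not\ni j$ that contains its neighbors. If we could condition on $\by_S=\bs$, the Markov property would give
\begin{equation}\label{equ:curve}
\E[x_l\mid\by_S=\bs,\bv,\bu]=A+B\,\sigma\Big(b_ju_j+\balpha_j\trans\bv+\sum_{k\in S}\theta_{jk}s_k\Big),
\end{equation}
with $A$ and $B$ free of $u_j$. The surrogate law affects only the baseline and the height of this curve in $u_j$. Its location reveals the edges at $j$.

Although $\by_S$ is unobserved, sending $(2s_k-1)u_k\to\infty$ for $k\in S$ pins it at $\bs$. Using only subjects with extreme scores would be too costly. To reach bias $\varepsilon$ one needs scores of order $\log(1/\varepsilon)$, and Gaussian scores of that size have probability smaller than any power of $\varepsilon$. We therefore extrapolate to the limit from a fixed bounded region. The regression is a power series in the variables $\exp\{-b_k(2s_k-1)u_k\}$, and finite differences can remove its leading nonconstant terms.

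Let $D$ be a positive integer. Given $\bs$, let $\tau_k$ be the operator that shifts the argument $u_k$ of a function by $(2s_k-1)/D$, and define
\begin{equation}\label{equ:Q}
Q_{k,b}=\prod_{m=1}^D\frac{\tau_k-e^{-mb/D}}{1-e^{-mb/D}}.
\end{equation}
This operator fixes functions that are free of $u_k$. It annihilates $\exp\{-mb(2s_k-1)u_k\}$ for $m=1,\ldots,D$.

Neither the neighbors nor their slopes are known, so we compare guesses in pairs. A \emph{proposal} $\pi$ for phenotype $j$ consists of a set $S\not\ni j$, slopes $b^\pi_k$ for $k\in S\cup\{j\}$, a vector $\balpha^\pi$, and edges $\theta^\pi_k$ for $k\in S$. We put $\theta^\pi_k=0$ for $k\notin S$. The slopes range over an $h$-net of $[1/\lambda,\lambda]$, and the other entries over an $h$-net of $[-\lambda,\lambda]$. A \emph{candidate} is a proposal with $|S|\le\Delta$. A \emph{rival} of that candidate is a proposal $\pi'$ with set $S'\supseteq S$ and $|S'|\le2\Delta$.

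For such a pair and $\bs\in\{0,1\}^{S'}$, record the curve proposed by $\pi$ at four points:
\[
\bsigma^\pi(\bv)=\Big(\sigma\big(\nu b^\pi_j+\bv\trans\balpha^\pi+\textstyle\sum_{k\in S'}\theta^\pi_ks_k\big)\Big)_{\nu=0}^3 .
\]
Define $\bsigma^{\pi'}(\bv)$ in the same way. Let $\be(\bv)$ be the component of $\bsigma^{\pi'}(\bv)$ orthogonal to both $\bone$ and $\bsigma^\pi(\bv)$. Put $\bomega(\bv)=\be(\bv)/\|\be(\bv)\|_2$, with $\bomega=\mathbf 0$ when $\be=\mathbf 0$. Thus $\bomega$ is a contrast that vanishes on the candidate's curve, whatever its baseline and height.

Put $Q_\pi=\prod_{k\in S}Q_{k,b^\pi_k}$, define $Q_{\pi'}$ likewise, and let $T=S'\cup\{j\}$. For a constant $R\geq1$, let $\bu^{(\nu)}\in\R^T$ have $u_j=\nu$ and $u_k=(2s_k-1)R$ for $k\in S'$. Our test statistic estimates
\begin{equation}\label{equ:M}
M(\pi,\pi',\bs,l)=\sum_{\nu=0}^3(Q_\pi Q_{\pi'}G_\nu)(\bu^{(\nu)}),\qquad G_\nu(\bu_T)=\E[\omega_\nu(\bv)x_l\mid\bu_T].
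\end{equation}
Both operators are applied, so the neighbors of $j$ are pinned if either proposal is correct. The extrapolated pinning (EP) estimator is computed as follows.
\begin{enumerate}
\item Estimate each $G_\nu$ on $[-R-2,R+2]^T$ by polynomial least squares on $\mathscr{U}$. If $L<R+2$, fit on $[-1,1]^T$ and extend the fit by the linear program in Lemma \ref{lem:cont}. Substitute the estimates in (\ref{equ:M}) to obtain $\widehat M$.
\item For each $j$, select any candidate $\pi$ with $|\widehat M(\pi,\pi',\bs,l)|\le\gamma$ for all rivals $\pi'$, all $\bs$ and all $l$. If there is none, select an arbitrary candidate.
\item Read $\balpha_j$, $b_j$ and the edges at $j$ from the selected candidate. Average the two estimates of each edge to obtain $\widehat\btheta_{\rm EP}$.
\end{enumerate}

\subsection{Sample complexity}

For $\eta\in(0,1)$, put
\begin{equation}\label{equ:R}
K=e(1+2\lambda),\qquad R=\lambda\big\{\lambda+\log(8\Delta)+4\Delta(1+3/\eta)\log K\big\}.
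\end{equation}
The choices of $D$, $h$ and $\gamma$, and the proofs of the next two theorems, are in Appendix \ref{app:ep}. Running time counts arithmetic operations and evaluations of elementary functions.

\begin{theorem}\label{thm:ep}
Assume Condition \ref{cond:hd} and fix $\eta\in(0,1)$. There is a constant $C$, depending only on $(\Delta,\lambda,d,\mu,\eta)$, with the following property. For all $\varepsilon,\zeta\in(0,1/2)$,
\[
P\big(\|\widehat\btheta_{\rm EP}-\btheta\|_\infty\le\varepsilon\big)\ge1-\zeta
\]
in either of the following cases:

{\rm(i)} $L\ge R+2$ and $N\ge C(\kappa\varepsilon)^{-2-\eta}\log(pq/\zeta)$;

{\rm(ii)} $L\ge1$ and $N\ge C(\kappa\varepsilon)^{-C}\log(pq/\zeta)$.

\noindent The estimator uses no labels and runs in time at most $CNpq^{2\Delta+1}(\kappa\varepsilon)^{-C}$.
\end{theorem}

Standard Gaussian scores satisfy the density bound for every $L$, so case (i) applies to them for every $\eta$. If all nonzero edges exceed $2\varepsilon$ in absolute value, thresholding at $\varepsilon$ recovers the network exactly. The next result shows that the exponent $2$ and the factor $\log q$ cannot be improved.

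\begin{theorem}\label{thm:lower}
Let $q\ge8$, $\varepsilon\le1/3$ and $\kappa\le1/2$, and fix a covariate law satisfying Condition \ref{cond:hd} {\rm(B)}. Suppose that an estimator based on $\mathscr{L}$ and $\mathscr{U}$ estimates all edges within $\varepsilon$ with probability at least $2/3$, under every model satisfying Condition \ref{cond:hd} with $p=q$. Then
\[
n+\kappa^2N\ge c\,\varepsilon^{-2}\log q
\]
for an absolute constant $c>0$. The bound already holds for one known law of conditionally independent surrogates. If $\kappa\le1/(2q)$, it also holds with a single binary surrogate in place of $p=q$.
\end{theorem}

\begin{remark}
Labels can still save computation. Suppose that a graph of degree at most $\Delta$ containing the network is known. For instance, it can be estimated from $O(\log q)$ labeled subjects when the nonzero edges are bounded away from zero. Then we may take $S=S'$ to be the known neighborhood. The proof is unchanged, and the factor $q^{2\Delta+1}$ in the running time becomes $q$.
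\end{remark}

\section{Example: Entangled Surrogates and a Single Outcome}

The simulations of \citet{wu2023} use Gaussian surrogates of unit variance and Poisson surrogates, where $x_k$ has mean $y_k(c_{kk}+\sum_{j\ne k}c_{jk}y_j)$ with $c_{kk}>0$ and $c_{jk}\ge0$. Their post-hoc surrogate model is misspecified as soon as an off-diagonal $c_{jk}$ is nonzero. Replace $x_k$ by the indicator of $x_k>0$. Condition \ref{cond:hd} (D) then holds with $\kappa=\min_k\Phi(c_{kk})-1/2$ in the Gaussian case, where $\Phi$ is the normal distribution function, and with $\kappa=\min_k(1-e^{-c_{kk}})$ in the Poisson case. Those simulations have no covariates. Once risk scores are added as in (\ref{equ:hd}), Theorem \ref{thm:ep} applies for all such $c_{jk}$ and for any dependence among the errors.

At the other extreme, suppose that no disease has a surrogate of its own. Apart from the covariates, we see one binary outcome per patient, such as hospital admission.

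\begin{corollary}
Assume Condition \ref{cond:hd} {\rm(A)--(C)} with standard Gaussian scores and one binary surrogate. Suppose that each disease always raises its probability by at least $c_0/q$, for a fixed $c_0\in(0,1/2]$. For each fixed $\varepsilon\le1/3$, the number of unlabeled subjects needed to estimate all parameters within $\varepsilon$, with probability $2/3$ in the worst case, is $q^{2+o(1)}$. For every $\eta>0$, a polynomial-time method succeeds with $O(q^{2+\eta})$ subjects.
\end{corollary}

This follows from Theorems \ref{thm:ep} and \ref{thm:lower} with $\kappa=c_0/q$.

\section{Discussion}

Variation in disease risk can replace both gold-standard labels and a model for the measurement errors. In case (i) of Theorem \ref{thm:ep}, knowing the error law would improve the worst-case sample size by at most a constant times $(\kappa\varepsilon)^{-\eta}$, provided $p$ is polynomial in $q$.

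The assumptions on the covariates carry real weight. Even one risk score cannot in general be omitted. If $b_j=0$, $\bv=1$ and $j$ has a single neighbor $k$, then a small change in $\theta_{jk}$ can be absorbed by the intercept of $k$ and the law of a noisy binary surrogate. Our methods also rely on the logistic form of the model and on the restriction on direct covariate effects. SCISS needs no such restriction, so comparing the two estimates is a natural check.

Our results concern rates, and we have not studied finite-sample performance. The constants in Theorem \ref{thm:ep} are very large, especially for Gaussian scores and small $\eta$. It remains open whether one can take $\eta=0$ and construct confidence intervals in high dimensions, and whether the exponent of $q$ in the running time can be made independent of $\Delta$.

\newpage
\appendix
\section*{Appendix}
\numberwithin{equation}{section}

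\section{Proof of Theorem \ref{thm:id}}\label{app:id}

Part (ii) is immediate. Given $\bw$, the phenotypes in a component $I$ are independent of the others. If no $\phi_l$ depends on $\by_I$, their law does not enter any $f_l$.

For part (i), let $\Gamma$ be the additive group generated by all the $\bbeta_j$ and $\bbeta'_j$. It is finitely generated and torsion-free, and hence a free abelian group. Let $\F$ be the field of real rational functions of $\bw$. Let $\F[\Gamma]$ be the ring of finite sums $\sum_{\bxi\in\Gamma}c_{\bxi}e^{\bxi\trans\bw}$ with $c_{\bxi}\in\F$. Exponentials with distinct exponents are linearly independent over the polynomials on any open set. So $\F[\Gamma]$ is a Laurent polynomial ring, its units are the nonzero single terms, and an identity between its elements on an open set holds in the ring.

Let $\Gamma_0$ be the subgroup generated by the $\bbeta_j$. By Condition \ref{cond:id} (B), $\F[\Gamma_0]=\F[t_1^{\pm1},\ldots,t_q^{\pm1}]$, where the $t_j$ are independent indeterminates. We have $Z=\prod_IZ_I$, where $Z_I$ is the polynomial $Z$ of component $I$ alone.

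\begin{lemma}\label{lem:irr}
Each $Z_I$ is irreducible in $\F[\bt]$. It divides $F=\sum_{\by}\phi(\by,\bw)z_{\by}\bt^{\by}$ if and only if $\phi$ does not depend on $\by_I$.
\end{lemma}

\begin{proof}
The polynomial $Z_I$ has degree one in each $t_j$, $j\in I$. In a nontrivial factorization, the two factors therefore involve disjoint sets of variables, and these sets partition $I$. Scale both factors to have constant term $1$. Since $I$ is connected, some edge $(j,k)$ joins the two sets. The coefficient of $t_jt_k$ is then the product of the coefficients of $t_j$ and $t_k$. This gives $e^{\theta_{jk}}=1$, a contradiction.

If $F=Z_IP$, counting degrees shows that $P$ is free of $\bt_I$. Comparing coefficients then shows that $\phi$ is free of $\by_I$. The converse is clear.
\end{proof}

For a detectable component $I$, the vectors $(c_l)\in\R^p$ for which $\sum_lc_l\phi_l$ is free of $\by_I$ form a proper subspace. Choose $(c_l)$ outside these finitely many subspaces, and put $F=\sum_lc_lF_l$. By Lemma \ref{lem:irr}, $F$ and $Z$ are coprime in $\F[\bt]$, and hence in $\F[\Gamma_0]$. Define $F'$ and $Z'$ from the second model, using the same $c_l$. The two regressions are continuous and agree almost surely, so they agree on an open set. Thus $FZ'=F'Z$ in $\F[\Gamma]$.

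\begin{lemma}\label{lem:div}
Let a model satisfy Condition \ref{cond:id} {\rm(B)}, with $F$ and $Z$ coprime. If a second model satisfies $FZ'=F'Z$, then $Z$ divides $Z'$ in $\F[\Gamma]$, and the $\bbeta'_j$ span a rational vector space of dimension at least $q$.
\end{lemma}

\begin{proof}
Choose representatives $\bxi$ of the cosets of $\Gamma_0$ in $\Gamma$, including $\mathbf 0$. There are unique expansions $Z'=\sum_{\bxi}e^{\bxi\trans\bw}Z'_{\bxi}$ and $F'=\sum_{\bxi}e^{\bxi\trans\bw}F'_{\bxi}$ with coefficients in $\F[\Gamma_0]$. Uniqueness gives $FZ'_{\bxi}=F'_{\bxi}Z$ for each $\bxi$. By unique factorization in $\F[\Gamma_0]$, $Z$ divides each $Z'_{\bxi}$, and so it divides $Z'$.

All terms of $Z'$ have positive coefficients, and one has exponent zero. Hence $Z'_{\mathbf 0}$ is a nonzero multiple of $Z$. The Newton polytope of a Laurent polynomial is the convex hull of its exponent vectors, and that of a product is the Minkowski sum of those of the factors. So the Newton polytope of $Z'_{\mathbf 0}$ contains a translate of $[0,1]^q$. The exponents in $Z'_{\mathbf 0}$ therefore generate a group of rank $q$. Each of them is a sum of some of the $\bbeta'_j$, which proves the second claim.
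\end{proof}

Since $q'\le q$, Lemma \ref{lem:div} shows that $q'=q$ and that the $\bbeta'_j$ are rationally independent. Lemma \ref{lem:irr} now applies to the second model. If $F'$ and $Z'$ had a common factor, we could delete a component of that model without changing $F'/Z'$. The result would have fewer than $q$ phenotypes, contradicting Lemma \ref{lem:div}. So $F'$ and $Z'$ are coprime, and Lemma \ref{lem:div} also applies with the models exchanged. Thus $Z$ and $Z'$ divide each other, and $Z'=c\,e^{\bxi\trans\bw}Z$ for some nonzero $c\in\F$ and some $\bxi\in\Gamma$.

Comparing exponents gives
\[
\Big\{\sum_jy_j\bbeta'_j:\by\in\{0,1\}^q\Big\}=\bxi+\Big\{\sum_jy_j\bbeta_j:\by\in\{0,1\}^q\Big\}.
\]
Identify $\Gamma$ with a standard integer lattice by choosing a basis. Both sides are then vertex sets of a $q$-dimensional parallelotope. Its edges at the vertex $\mathbf 0$ are the $\bbeta'_j$. They are also the vectors $(1-2y^0_j)\bbeta_j$, where $\by^0$ solves $\bxi+\sum_jy^0_j\bbeta_j=\mathbf 0$. A relabeling multiplies $Z$ by a unit, so after relabeling the first model we have $\bbeta'_j=\bbeta_j$ for all $j$ and $\bxi=\mathbf 0$.

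The constant terms now give $c=1$, so $z'_{\by}=z_{\by}$ for all $\by$. These coefficients determine the $a_j$ and $\theta_{jk}$. Finally, $F'_l=F_l$ for every $l$, and comparing coefficients gives $\phi'_l=\phi_l$. \qed

\section{Asymptotic Properties of $\widehat\bvt_{\rm SR}$}\label{app:sr}

We first show that $\Sigma$ is positive definite. Suppose that $\mathbf J(\bw)\dot\bvt=\mathbf 0$ almost surely, and let a dot denote the derivative in the direction $\dot\bvt$. With $F$ as in Appendix \ref{app:id}, we obtain $Z\dot F=F\dot Z$ in $\F[\bt]$, where
\[
\dot Z=\sum_{\by}\Big\{\sum_j(\dot a_j+\dot\bbeta_j\trans\bw)y_j+\sum_{j<k}\dot\theta_{jk}y_jy_k\Big\}z_{\by}\bt^{\by}.
\]
By coprimality, $Z$ divides $\dot Z$. Counting degrees gives $\dot Z=cZ$ with $c\in\F$, and the term $\by=\mathbf 0$ gives $c=0$. Every expression in braces therefore vanishes, so $\dot\btheta=\mathbf 0$. It follows that $\sum_{\by}\dot\phi_l(\by,\bw)z_{\by}\bt^{\by}=0$ for each $l$. Hence $\dot\bvt=\mathbf 0$.

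We next prove consistency. By Theorem \ref{thm:id}, the population least squares criterion is minimized exactly at the finitely many relabelings of $\overline\bvt$. By Condition \ref{cond:reg} and the uniform law of large numbers, the distance from $\widetilde\bvt$ to this set tends to zero in probability as $N\to\infty$.

The vectors $\pm\bbeta_j$ are all distinct, so every nontrivial relabeling changes $\overline\btheta$. By Condition \ref{cond:id} (A), it also changes the law of $\by$ given $\bw$. It therefore lowers $\E\log P(\by\mid\bw;\btheta)$ by at least some $c_1>0$. The log-likelihood of one subject is uniformly bounded and Lipschitz on $\Theta$. By Hoeffding's inequality, with probability at least $1-Ce^{-cn}$, the labeled averages at all relabelings of $\overline\btheta$ are within $c_1/4$ of their means. On this event the correct relabeling is selected whenever $\widetilde\bvt$ is within a small fixed distance of the set above. This proves the last claim of Theorem \ref{thm:sr} and the consistency of $\widehat\bvt_{\rm SR}$.

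The least squares criterion is invariant under relabeling, so $\widehat\bvt_{\rm SR}$ also minimizes it. With probability tending to one it is an interior point and solves the normal equations. The Hessian of the averaged criterion converges uniformly near $\overline\bvt$ to a continuous limit, which equals $2\Sigma$ at $\overline\bvt$. A Taylor expansion gives
\[
N^{1/2}(\widehat\bvt_{\rm SR}-\overline\bvt)=\Sigma^{-1}N^{-1/2}\sum_{i=n+1}^{n+N}\mathbf J(\bw^i)\trans\{\bx^i-\mathbf f(\bw^i;\overline\bvt)\}+o_p(1).
\]
The central limit theorem completes the proof. \qed

\section{Finite-Sample Properties of $\widehat\btheta_{\rm EP}$}\label{app:ep}

In Sections \ref{app:pin}--\ref{app:main}, Condition \ref{cond:hd} holds. The letters $c$ and $C$ denote positive constants that depend only on $(\Delta,\lambda,d,\mu,\eta)$ and may change between lines. The function $f_l(\bv,\bu)=\sum_{\by}\phi_l(\by,\bv)P(\by\mid\bv,\bu)$ is defined for all real $\bu$. By independence, we may take
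\begin{equation}\label{equ:G}
G_\nu(\bu_T)=\E_{\bv,\bu_{\setminus T}}\big[\omega_\nu(\bv)f_l(\bv,\bu_T,\bu_{\setminus T})\big]\qquad\text{for all }\bu_T\in\R^T.
\end{equation}

\subsection{Pinning by extrapolation}\label{app:pin}

For a polynomial $Q$ in the shifts, let $\|Q\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. On any set that the shifts map into itself, $\sup|Qf|\le\|Q\|\sup|f|$.

\begin{lemma}\label{lem:norm}
For $b,b'\in[1/\lambda,\lambda]$, we have $\|Q_{k,b}\|\le K^D$ and $\|Q_{k,b}-Q_{k,b'}\|\le2\lambda DK^D|b-b'|$.
\end{lemma}

\begin{proof}
Put $a=mb/D$. The $m$-th factor in (\ref{equ:Q}) has norm
\[
\frac{1+e^{-a}}{1-e^{-a}}\le1+\frac2a\le\frac Dm(1+2\lambda).
\]
Since $D^D/D!\le e^D$, the first bound follows. The same factor equals $1+(\tau_k-1)/(1-e^{-a})$. Its derivative in $b$ has norm
\[
\frac2b\cdot\frac{a}{e^a-1}\cdot\frac1{1-e^{-a}},
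\]
which is at most $2\lambda$ times the norm of the factor. The product rule gives the second bound.
\end{proof}

For a set $S$ and a configuration $\bs$ on it, put
\[
U_S=\{\bu:(2s_k-1)u_k\ge R\text{ for all }k\in S\},\qquad f_l^S(\bv,\bu)=\E[x_l\mid\by_S=\bs_S,\bv,\bu].
\]
Every shift $\tau_k$ maps $U_S$ into itself, whether or not $k\in S$. By (\ref{equ:hd}) and Condition \ref{cond:hd} (C), $f_l^S$ is free of $\bu_S$. Put $\rho=8\Delta e^{\lambda-R/\lambda}$. By (\ref{equ:R}), $\rho=K^{-4\Delta(1+3/\eta)}\le1/2$.

\begin{lemma}\label{lem:pin}
Let $\pi$ be a proposal with set $S$, where $|S|\le2\Delta$ and $|b^\pi_k-b_k|\le h$ for all $k\in S$. Then
\[
|Q_\pi f_l-f_l^S|\le CK^{2\Delta D}(\rho^D+Dh)\qquad\text{for all $\bv$ and all }\bu\in U_S.
\]
If $S$ contains the neighbors of $j$, then (\ref{equ:curve}) holds with $A$ and $B$ free of $(u_j,\bu_S)$, and $|B|\le1$. For the surrogate given by Condition \ref{cond:hd} {\rm(D)}, either $B\ge\kappa$ everywhere or $B\le-\kappa$ everywhere.
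\end{lemma}

\begin{proof}
Fix $\bv$ and $\bu_{\setminus S}$. In this proof put $t_k=\exp\{-b_k(2s_k-1)u_k\}$ for $k\in S$. Group the configurations according to the set $V\subseteq S$ on which $\by_S$ differs from $\bs$. This gives
\[
f_l=\frac{\sum_{V\subseteq S}\varphi_Vz_V\prod_{k\in V}t_k}{\sum_{V\subseteq S}z_V\prod_{k\in V}t_k},
\]
where $\varphi_V\in[0,1]$ and $z_V>0$ are free of $\bu_S$, with $z_\emptyset=1$ and $\varphi_\emptyset=f_l^S$. Apart from the score term, flipping one phenotype changes the exponent in (\ref{equ:hd}) by at most $\lambda$. Hence $z_V\le e^{\lambda|V|}$.

Let $r=e^{-\lambda}/(8\Delta)$. For complex $|t_k|\le r$, the terms of the denominator with $V\ne\emptyset$ have total modulus at most $\{1+1/(8\Delta)\}^{2\Delta}-1\le e^{1/4}-1$. So the ratio is analytic on this polydisc, and is bounded there by $e^{1/4}/(2-e^{1/4})<2$. By Cauchy's estimate, each Taylor coefficient of total degree $m$ is at most $2r^{-m}$ in modulus.

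On $U_S$ we have $t_k\le e^{-R/\lambda}=\rho r$. The monomials in which some exponent exceeds $D$ therefore contribute at most $2|S|\rho^{D+1}(1-\rho)^{-|S|}\le C\rho^D$. The operator $\prod_{k\in S}Q_{k,b_k}$ fixes the constant term $f_l^S$. It annihilates every other monomial with all exponents at most $D$, because $\tau_kt_k^m=e^{-mb_k/D}t_k^m$. By Lemma \ref{lem:norm}, this operator has norm at most $K^{2\Delta D}$ and differs from $Q_\pi$ by at most $CDK^{2\Delta D}h$ in norm. Since $0\le f_l\le1$, the first claim follows.

Suppose now that $S$ contains the neighbors of $j$. Given $\by_S=\bs$ and the covariates, $y_j$ is independent of the remaining phenotypes, and its mean is the logistic term in (\ref{equ:curve}). The conditional law of the remaining phenotypes is free of $(u_j,\bu_S)$. Under that law, let $A$ be the mean of $\phi_l$ at $y_j=0$, and let $B$ be the mean increment of $\phi_l$ in $y_j$. The other claims follow.
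\end{proof}

\subsection{Separation of logistic curves}

Write $\bsigma(b,a)=(\sigma(\nu b+a))_{\nu=0}^3$.

\begin{lemma}\label{lem:four}
Let $b,b'\in[1/\lambda,\lambda]$ and $|a|,|a'|\le(d+2\Delta)\lambda$. The distance from $\bsigma(b',a')$ to the span of $\bone$ and $\bsigma(b,a)$ is at least $c(|b-b'|+|a-a'|)$.
\end{lemma}

\begin{proof}
Let $\mathbf H=A\bone+B\bsigma(b,a)$ with $B\ne0$. Then
\[
\frac{(H_2-H_0)(H_3-H_1)}{(H_1-H_0)(H_3-H_2)}=2+2\cosh b,\qquad\frac{H_1-H_0}{H_2-H_1}=e^{-b}+2\sigma(a)\sinh b.
\]
The first identity holds because $H_\nu$ is a fractional linear function of $e^{\nu b}$, and such functions preserve cross-ratios. The second is a direct computation.

Solving these equations for $(b,a)$ defines a smooth function of $\mathbf H$ near the compact set of admissible vectors $\bsigma(b',a')$. So there is a constant $c_2>0$ such that this function is $C$-Lipschitz on the ball of radius $c_2$ about each such vector, and no such ball contains a multiple of $\bone$. If the point of the span nearest to $\bsigma(b',a')$ lies in its ball, the Lipschitz bound proves the claim. Otherwise the distance exceeds $c_2$, and the claim holds because the parameters are bounded.
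\end{proof}

\subsection{Estimation of the regression functions}

Let $G$ be one of the functions (\ref{equ:G}), so that $|T|\le2\Delta+1$. Put $\varsigma=1/\{\lambda(2\Delta+1)\}$. Suppose that $|{\rm Im}\,u_k|<\varsigma$ for $k\in T$. Then every term of the partition function of (\ref{equ:hd}) has argument in $[-1,1]$. Since $\cos1>1/2$, the modulus of their sum is at least half the sum of their moduli. Hence $f_l$ is analytic in $\bu_T$ and bounded by $2$ on this product of strips. By (\ref{equ:G}), the same is true of $G$. This bound does not depend on $q$.

\begin{lemma}\label{lem:reg}
Let $1\le L'\le\min(L,R+2)$ and $\delta,\zeta\in(0,1/2)$. Regress $\omega_\nu(\bv)x_l$ on polynomials in $\bu_T$ of a suitable degree $O(\log(1/\delta))$, using the subjects with $\bu_T\in[-L',L']^T$. If $N\ge C\delta^{-2}\log^C(e/\delta)\log(1/\zeta)$, then with probability at least $1-\zeta$ the fit is within $\delta$ of $G$ on that cube.
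\end{lemma}

\begin{proof}
A bounded analytic function on a Bernstein ellipse has geometrically decaying Chebyshev coefficients \citep[Theorem 8.1]{trefethen2013}. Applying this in each variable gives a polynomial $P$, of degree at most $m$ in each variable, with $|G-P|\le Ce^{-cm}$ on the cube.

Let $\bpsi$ be the vector of the $J=(m+1)^{|T|}$ product Legendre polynomials, orthonormal for the uniform law on the cube and set to zero outside it. Then $\|\bpsi\|_2\le J$, and the eigenvalues of $\E[\bpsi\bpsi\trans]$ are at least $(2L'\mu)^{|T|}$. Write $\E_N$ for the average over $\mathscr{U}$, and put $\epsilon_N=\{\log(2J/\zeta)/N\}^{1/2}$. Applying Hoeffding's inequality to each entry shows that, with probability at least $1-\zeta$,
\[
\|(\E_N-\E)\bpsi\bpsi\trans\|_{\rm op}\le CJ^3\epsilon_N,\qquad\|\E_N[\bpsi(\omega_\nu x_l-G)]\|_2\le CJ^{3/2}\epsilon_N.
\]
Once $J^3\epsilon_N$ is below a small constant, the inverse of the empirical Gram matrix has norm at most $C$. The fitted coefficient vector then differs from that of $P$ by at most $C(J^{3/2}\epsilon_N+Je^{-cm})$. So the fit is uniformly within $C(J^{5/2}\epsilon_N+J^2e^{-cm})$ of $G$. Take $m=\lceil C\log(1/\delta)\rceil$.
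\end{proof}

\begin{lemma}\label{lem:cont}
Suppose that the fit of Lemma \ref{lem:reg} is within $\delta$ of $G$ on $[-1,1]^T$. In time $C\delta^{-C}$ one can compute from it a function that is within $C\delta^c$ of $G$ on $[-R-2,R+2]^T$.
\end{lemma}

\begin{proof}
A suitably scaled hyperbolic tangent maps the strip $|{\rm Im}\,u|<\varsigma$ conformally onto the unit disc. It sends $[-1,1]$ to $[-r_0,r_0]$ and $[-R-2,R+2]$ to $[-r_1,r_1]$, for constants $0<r_0<r_1<1$. Use this coordinate in each variable. Then $G$ is bounded by $2$ on the unit polydisc, and its Taylor coefficients lie in $[-2,2]$. Its truncation at degree $\lceil C\log(1/\delta)\rceil$ in each variable is within $\delta$ of $G$ on $[-r_0,r_0]^T$.

Find a polynomial $P$ of this degree, with coefficients in $[-2,2]$, that is within $3\delta$ of the fit on a $\delta$-net of $[-r_0,r_0]^T$. This is a linear program of size at most $C\delta^{-C}$. The truncation satisfies the fitting constraints with slack $\delta$, so the entries may be rounded to $O(\log(1/\delta))$ bits. The Taylor coefficients of $P-G$ are bounded by $4$. Hence $P-G$ is bounded by $C$ and is $C$-Lipschitz on the polydisc of radius $r_2=(1+r_1)/2$. In particular, $|P-G|\le C\delta$ on all of $[-r_0,r_0]^T$.

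We use the following case of the two-constant theorem \citep[Section 4.3]{ransford1995}. If a function is analytic and bounded by $1$ on $|z|<r_2$, and is bounded by $\delta'\le1$ on $[-r_0,r_0]$, then it is bounded by $(\delta')^c$ on $[-r_1,r_1]$. Here $c>0$ depends only on the three radii. Applying this to $(P-G)/C$, one variable at a time, proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ep}}\label{app:main}

Put $\Lambda=K^{4\Delta D}$. Then $\|Q_\pi Q_{\pi'}\|\le\Lambda$ for every pair, and $\Lambda\rho^D=\Lambda^{-3/\eta}$. Fix $j$. Call a proposal \emph{correct} if its set contains the neighbors of $j$ and all its entries are within $h$ of their true values. Let $\bsigma^*(\bv)$ be the four-point curve formed from the true parameters. A correct proposal has a curve within $Ch$ of $\bsigma^*$. By (\ref{equ:G}),
\begin{equation}\label{equ:Mavg}
M(\pi,\pi',\bs,l)=\E\Big[\sum_{\nu=0}^3\omega_\nu(\bv)\,(Q_\pi Q_{\pi'}f_l)(\bv,\bu^{(\nu)},\bu_{\setminus T})\Big].
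\end{equation}

\emph{A correct candidate.} Let $\pi$ be correct and let $\pi'$ be any rival. The two operators commute, and $Q_{\pi'}$ evaluates only at points of $U_S$. By Lemmas \ref{lem:norm} and \ref{lem:pin}, replacing $Q_\pi Q_{\pi'}f_l$ by $Q_{\pi'}f_l^S$ changes (\ref{equ:Mavg}) by at most $C\Lambda(\rho^D+Dh)$.

The operator $Q_{\pi'}$ does not shift $u_j$, so in (\ref{equ:curve}) it acts only on $A$ and $B$. The four values of $Q_{\pi'}f_l^S$ thus form a vector $A'\bone+B'\bsigma^*$ with $|B'|\le\Lambda$. Since $\bomega$ is orthogonal to $\bone$ and $\bsigma^\pi$, its inner product with this vector is at most $C\Lambda h$ in absolute value. Hence, for a constant $C_1\ge1$,
\begin{equation}\label{equ:null}
|M(\pi,\pi',\bs,l)|\le C_1(\Lambda^{-3/\eta}+\Lambda Dh)\qquad\text{for all }\pi',\bs,l.
\end{equation}

\emph{A correct rival.} Now let $\pi$ be any candidate. It has a correct rival $\pi'$ whose set $S'$ is the union of $S$ and the neighbors of $j$. Let $l$ be given by Condition \ref{cond:hd} (D). By the same lemmas, and at the same cost, we may replace $Q_\pi Q_{\pi'}f_l$ by $Q_\pi f_l^{S'}$.

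The function $f_l^{S'}$ is free of $\bu_S$, so $Q_\pi f_l^{S'}=f_l^{S'}$, even if the slopes of $\pi$ are wrong. Its four values form the vector $A\bone+B\bsigma^*$, where $B$ has constant sign and $\kappa\le|B|\le1$. Moreover $\bomega\trans\bone=0$ and $\bomega\trans\bsigma^{\pi'}=\|\be\|_2$. Enlarging $C_1$ if necessary, we obtain
\begin{equation}\label{equ:alt}
|M(\pi,\pi',\bs,l)|\ge\kappa\,\E\|\be(\bv)\|_2-C_1(\Lambda^{-3/\eta}+\Lambda Dh)\qquad\text{for all }\bs.
\end{equation}

\emph{Tuning.} Let $\gamma=c_3\kappa\varepsilon$, with $c_3\in(0,1)$ chosen below. Let $D$ be the least positive integer with $C_1\Lambda^{-3/\eta}\le\gamma/4$, and put
\[
h=\frac{\gamma}{4C_1\Lambda D},\qquad\delta=\frac{\gamma}{8\Lambda}.
\]
The error terms in (\ref{equ:null}) and (\ref{equ:alt}) are then at most $\gamma/2$. Also $D\le C\log(1/\gamma)$ and $\Lambda\le C\gamma^{-\eta/3}$, so $\delta\ge c\gamma^{1+\eta/3}$.

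Over all $j$, there are at most $Cpq^{2\Delta+1}\gamma^{-C}$ functions $G_\nu$. Each operator shifts a coordinate by at most $1$, so (\ref{equ:M}) involves only points of $[-R-2,R+2]^T$. Let $\mathscr{E}$ be the event that every $G_\nu$ is estimated within $\delta$ on that cube. In case (i), Lemma \ref{lem:reg} and a union bound give $P(\mathscr{E})\ge1-\zeta$ when
\[
N\ge C\gamma^{-2-2\eta/3}\log^C(e/\gamma)\log(pq/\zeta).
\]
This follows from the stated sample size. In case (ii), apply Lemma \ref{lem:reg} with $L'=1$ and accuracy $c\delta^C$, and then apply Lemma \ref{lem:cont}. This gives the same conclusion when $N\ge C\gamma^{-C}\log(pq/\zeta)$. Each fit and each statistic costs at most $CN\gamma^{-C}$ operations, which gives the running time.

\emph{Accuracy.} On $\mathscr{E}$, every statistic satisfies $|\widehat M-M|\le4\Lambda\delta=\gamma/2$. By (\ref{equ:null}), a correct candidate passes all its tests. So the selected candidate $\pi$ also passes them. Apply (\ref{equ:alt}) to its correct rival $\pi'$. This gives $\E\|\be(\bv)\|_2\le2\gamma/\kappa$ for every $\bs\in\{0,1\}^{S'}$. By Lemma \ref{lem:four},
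\begin{equation}\label{equ:close}
|b^\pi_j-b^{\pi'}_j|+\E\Big|\bv\trans(\balpha^\pi-\balpha^{\pi'})+\sum_{k\in S'}(\theta^\pi_k-\theta^{\pi'}_k)s_k\Big|\le C\gamma/\kappa.
\end{equation}
For any nonzero $\mathbf a\in\R^d$,
\[
\E|\bv\trans\mathbf a|\ge\frac{\E(\bv\trans\mathbf a)^2}{\|\mathbf a\|_1}\ge\frac{\|\mathbf a\|_2}{\lambda\sqrt d}.
\]
Taking $\bs=\mathbf 0$ in (\ref{equ:close}) therefore bounds $\|\balpha^\pi-\balpha^{\pi'}\|_2$ by $C\gamma/\kappa$. Taking $\bs$ to be each unit vector then bounds $|\theta^\pi_k-\theta^{\pi'}_k|$ by $C\gamma/\kappa$ for $k\in S'$. Outside $S'$, both the proposed and the true edges are zero.

Since $\pi'$ is correct and $h\le\gamma/\kappa$, every parameter at $j$ is estimated within $C\gamma/\kappa=Cc_3\varepsilon$. The constant $C$ here does not depend on $c_3$, so we may choose $c_3$ with $Cc_3\le1$. Averaging the two estimates of an edge preserves the bound. \qed

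\subsection{Proof of Theorem \ref{thm:lower}}

We use the standard family of single-edge graphs, as in \citet{santhanam2012}. Here $C$ denotes an absolute constant. Take $\balpha_j=\mathbf 0$ and $b_j=1$. Let $P_0$ have no edges. For $m=1,\ldots,\lfloor q/2\rfloor$, let $P_m$ have the single edge $\theta_{2m-1,2m}=3\varepsilon$. In all these models, let the $x_j$ be independent given $\by$ and the covariates, with $x_j$ Bernoulli of mean $1/2+\kappa(y_j-1/2)$. Condition \ref{cond:hd} holds.

Given the covariates, $P_m$ and $P_0$ differ only on one pair of phenotypes and their two surrogates. The likelihood ratio of the phenotype pair lies in $[e^{-3\varepsilon},e^{3\varepsilon}]$. Its two laws thus have $\chi^2$ divergence at most $C\varepsilon^2$ and total variation distance at most $C\varepsilon$.

Given the phenotypes, each value of the surrogate pair has probability at least $1/16$ and within $C\kappa$ of $1/4$. The constant $1/4$ cancels when we integrate against the difference of the two phenotype laws. Hence the probabilities of each value under $P_m$ and $P_0$ differ by at most $C\kappa\varepsilon$, and the $\chi^2$ divergence of the surrogates is at most $C\kappa^2\varepsilon^2$. The Kullback--Leibler divergence of the whole data set under $P_m$ from its law under $P_0$ is therefore at most $C(n+\kappa^2N)\varepsilon^2$.

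An estimate with error at most $\varepsilon$ determines $m$. By Fano's inequality,
\[
C(n+\kappa^2N)\varepsilon^2+\log2\ge\tfrac23\log\lfloor q/2\rfloor,
\]
which proves the bound for $q\ge8$.

For a single binary surrogate, use the mean $1/4+\kappa\sum_jy_j\in[1/4,3/4]$. Given the covariates, its mean changes by at most $C\kappa\varepsilon$ between $P_0$ and $P_m$. The same divergence bound holds, and the conclusion follows as before. \qed

\end{document}
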